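\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
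\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fr}{Fr}
\renewcommand{\Re}{\operatorname{Re}}

\title{Quadratic Chabauty for modular curves\\ and CM divisors of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Dogra and Le Fourn that the quadratic Chabauty set of $X_0^+(N)$ or $X_{\ns}^+(N)$, for $N$ prime, is finite as soon as the genus is at least 2. The main point is to find two newforms of analytic rank one. If there were at most one, the Hecke operator $T_2$ would turn a CM divisor into a function whose degree is below the gonality of the curve. This settles the newforms of level above 1000, and a single application of the explicit formula settles the others. No moment estimate and no computation of modular forms is needed.
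\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a curve of genus at least 2 over $\Q$ with a rational base point $b$, and let $p$ be a prime of good reduction. The Chabauty--Kim method \cite{Kim05,Kim09} uses the unipotent fundamental group of $X$ to cut out nested sets
\[
X(\Q_p)\supset X(\Q_p)_1\supset X(\Q_p)_2\supset\cdots\supset X(\Q).
\]
Depth one is Chabauty's classical method, and depth two is known as quadratic Chabauty. Before using one of these sets to find the rational points, one needs to know that it is finite.

We consider two families of modular curves of prime level $N$. The first is $X_0^+(N)=X_0(N)/w_N$. The second is $X_{\ns}^+(N)$, attached to the normaliser of a nonsplit Cartan subgroup of $\GL_2(\F_N)$, which arises in Serre's uniformity question. In both cases the Birch--Swinnerton-Dyer conjecture predicts that no quotient of the Jacobian satisfies Chabauty's rank condition. Quadratic Chabauty has nevertheless determined $X_{\ns}^+(13)(\Q)$ (see \cite{BDMTV}, and more recently \cite{HLLMP}), and Dogra and Le Fourn showed that it gives a finite set in every level. Our purpose is to give a simpler proof of their result.

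\begin{Theorem}[Dogra--Le Fourn \cite{DLF}]\label{thmfinite}
Let $N$ be a prime, and let $X$ be a curve of genus at least 2 of one of the following types:
\begin{enumerate}
\item $X=X_0^+(N)$;
\item $X=X_{\ns}^+(N)$, with $X(\Q)\neq\emptyset$.
\end{enumerate}
Then $X(\Q_p)_2$ is finite for every prime $p\neq N$.
\end{Theorem}

\begin{Remark}
\hspace*{\fill}
\begin{itemize}
\item The rational point serves only as a base point, and the proof works for any choice of it. On $X_0^+(N)$ the cusp is rational.
\item We define $X(\Q_p)_2$ as in \cite{BD}. The proof also covers the variant without a Mordell--Weil condition (Remark \ref{remsha}).
\end{itemize}
\end{Remark}

Most of the difficulty lies in the following nonvanishing theorem, which we also prove in full.

\begin{Theorem}[Dogra--Le Fourn \cite{DLF}]\label{thmtwo}
Let $N$ be a prime and $M\in\{N,N^2\}$. If $\dim S_2(\Gamma_0(M))^{+,\new}\geq2$, then $L'(f,1)\neq0$ for at least two normalised newforms $f$ in this space.
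\end{Theorem}

The proof in \cite{DLF} estimates two first moments of $L'(f,1)$, using the Petersson trace formula and bounds for sums of Kloosterman sums. This succeeds for $N\geq8641$ when $M=N$, and for $N\geq151$ when $M=N^2$. The remaining levels are treated with Magma and Cremona's tables. We replace all of this by two arguments.
\begin{itemize}
\item If at most one form has $L'(f,1)\neq0$, there is an integer $a$ with $|a|\leq2$ such that $T_2-a$ sends every rational CM divisor of degree zero to a torsion class. This produces a function of small degree on $X$. For $M>1000$, the curve has too many points over $\F_4$ to carry such a function.
\item For $M\leq1000$, the explicit formula shows that no $L(f,s)$ has a triple zero at $s=1$.
\end{itemize}
The numerical work consists of a few Legendre symbols and class numbers, two integrals of polynomials, and twelve values of an elementary function.

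\subsection{CM divisors and quadratic Chabauty}

We pass from Theorem \ref{thmtwo} to Theorem \ref{thmfinite} through a condition on line bundles.

\begin{Definition}
The pointed curve $(X,b)$ \emph{satisfies} (L) if there exist, over $\Q$,
\begin{itemize}
\item an abelian variety $A$ with $\rk A(\Q)\leq\dim A$,
\item a morphism $\alpha:X\to A$ with $\alpha(b)=0$ whose image generates $A$,
\item a line bundle $\Lcal$ on $A$, not algebraically equivalent to zero, such that $\alpha^*\Lcal$ is trivial.
\end{itemize}
\end{Definition}

\begin{Proposition}\label{propkim}
If $(X,b)$ satisfies \textup{(L)}, then $X(\Q_p)_2$ is finite for every prime $p$ of good reduction.
\end{Proposition}

\begin{Proposition}\label{propbundle}
Let $X=X_0^+(N)$ and $M=N$, or $X=X_{\ns}^+(N)$ and $M=N^2$. If two normalised newforms in $S_2(\Gamma_0(M))^{+,\new}$ have $L'(f,1)\neq0$, then $(X,b)$ satisfies \textup{(L)} for every $b\in X(\Q)$.
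\end{Proposition}

These curves have good reduction away from $N$, and their genus is the dimension of $S_2(\Gamma_0(M))^{+,\new}$. Hence the two propositions and Theorem \ref{thmtwo} imply Theorem \ref{thmfinite}.

The plan of this deduction is that of Dogra and Le Fourn: one takes for $A$ the whole analytic rank one part of the Jacobian, and uses that the fixed points of Hecke correspondences are CM points and cusps. We shorten it in two places. First, we obtain the required quotient of the fundamental group from the $\Gm$-torsor of $\Lcal$, so that no extension class has to be computed. The use of such torsors is due to Edixhoven and Lido \cite{EL}, and their fundamental groups appear in \cite{BBB,Betts}. Second, we use the Gross--Zagier formula in the form of \cite{YZZ}, which applies to all CM points, so that their conductors need not be controlled.

For Theorem \ref{thmtwo}, the closest earlier work is Mazur's proof that $J_0^+(N)$ has positive rank when it is nonzero \cite[Chapter III, \S2]{Mazur}. He combines CM divisors and class number bounds with Ogg's count of supersingular points \cite{Ogg}. Lupoian and Rawson \cite{LR} use Mazur's results to show that certain Chow--Heegner points have infinite order; see also \cite{Grube}. What we add is to apply the method to $(T_2-a)x$ instead of to a CM divisor $x$. This gives two newforms instead of one. The idea of exploiting the integrality of $a_2(f)$ for a lone form $f$ comes from \cite{DLF}, where it is applied to a ratio of moments. In the nonsplit case we control torsion with the operator $T_3-4$, a standard use of the Eichler--Shimura relation. In small level we follow Mestre \cite{Mestre}, and avoid the Riemann hypothesis by the device that Odlyzko and Poitou used for discriminants \cite{Poitou}.

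Like \cite{DLF}, we rely on the foundations of Kim's method, on Chen's isogeny, and on the theorems of Gross--Zagier and Kolyvagin--Logachev type. (The last of these is reproved in an appendix of \cite{DLF}; we cite it.) The one deep result that we use in addition is Mazur's theorem that $J_0^+(N)(\Q)$ is torsion-free.

The paper is organised as follows. Sections \ref{seckim} and \ref{secbundle} prove Propositions \ref{propkim} and \ref{propbundle}. Section \ref{seclarge} proves Theorem \ref{thmtwo} for $M>1000$, and section \ref{secsmall} proves it for $M\leq1000$.

\subsection{Notation and conventions}

Except in section \ref{seckim}, where the curve is arbitrary, we use the following notation.

\begin{itemize}
\item $N\geq5$ is a prime. (For $N=2,3$ the spaces of cusp forms above are zero.)
\item $X$, its double cover $Y$, the level $M$ and the degree $\mu$ of $Y$ over the $j$-line are given by one of the rows of the table
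\[
\begin{array}{c|c|c|c}
X&Y&M&\mu\\ \hline
X_0^+(N)&X_0(N)&N&N+1\\
X_{\ns}^+(N)&X_{\ns}(N)&N^2&N(N-1).
\end{array}
\]
\item $J=\Pic^0(X)$ is the Jacobian of $X$, and $[D]$ is the class of a divisor $D$.
\item A divisor on $X$ is \emph{special} if it is defined over $\Q$ and supported on CM points and cusps. The average of the cusps is denoted by $\xi$. It has degree one and coefficients in $\Q$.
\item $\Bcal$ is the set of normalised newforms in $S_2(\Gamma_0(M))^{+,\new}$, the new subspace on which $w_M=1$. For $f\in\Bcal$, the function $L(f,s)$ vanishes to odd order at $s=1$. We put
\[
\Bcal_1=\{f\in\Bcal:L'(f,1)\neq0\}.
\]
\item $K_f$ is the coefficient field of $f$, and $A_f$ is the associated abelian variety over $\Q$, of dimension $[K_f:\Q]$.
\end{itemize}

\section{Proof of finiteness under (L)}\label{seckim}

\subsection{Reminders on Selmer varieties}

Let $S$ consist of $p$ and the primes of bad reduction of $X$. Write $G_S$ for the Galois group of the maximal extension of $\Q$ unramified at the primes outside $S$, and $G_v$ for the absolute Galois group of $\Q_v$. Let $U_2$ be the maximal 2-step quotient of the $\Q_p$-unipotent \'etale fundamental group of $(X_{\overline\Q},b)$. For each Galois-stable quotient $U$ of $U_2$, path torsors define maps $j_v:X(\Q_v)\to H^1(G_v,U)$.

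Following \cite[\S2]{BD}, $\Sel(U_2)$ consists of the classes $c\in H^1(G_S,U_2)$ such that $\loc_v(c)\in j_v(X(\Q_v))$ for $v\neq p$, the class $\loc_p(c)$ is crystalline, and the image of $c$ in $H^1(G_S,V_pJ)$ lies in $J(\Q)\otimes\Q_p$. Here $J$ is the Jacobian of $X$. Then
\[
X(\Q_p)_2=j_p^{-1}(\loc_p\Sel(U_2)).
\]

Suppose that $U$ is a central extension
\begin{equation}\label{eqext}
1\longrightarrow\Q_p(1)\longrightarrow U\longrightarrow V_pA\longrightarrow1,
\end{equation}
with $A$ a quotient of $J$. The outer terms have no nonzero invariants under $G_S$ or any $G_v$. We use the following basic facts, for which see also \cite[\S2]{BD}.
\begin{enumerate}
\item[(K1)] The sets $H^1(G_S,U)$, $H^1(G_v,U)$ and the set $H^1_f(G_p,U)$ of crystalline classes are algebraic varieties over $\Q_p$, and the natural maps are algebraic. For each of these three kinds of cohomology, the group attached to $\Q_p(1)$ acts simply transitively on the nonempty fibres of the map induced by $U\to V_pA$. For $H^1_f(G_p,-)$ this map is surjective \cite{Kim05,Kim09}.
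\item[(K2)] For $v\neq p$, the image of $j_v$ is finite \cite{KT}.
\item[(K3)] The map $j_p$ takes values in $H^1_f(G_p,U)$. On each residue disc it is analytic with Zariski dense image, so the preimage of a proper closed subvariety is finite \cite{Kim09}.
\end{enumerate}

\subsection{The quotient attached to a line bundle}

\begin{proof}[Proof of Proposition \ref{propkim}]
Let $\Lcal^\times\to A$ be the complement of the zero section in $\Lcal$. A trivialisation of $\alpha^*\Lcal$ lifts $\alpha$ to a morphism $\widetilde\alpha:X\to\Lcal^\times$ over $\Q$. Let $U$ be the $\Q_p$-unipotent fundamental group of $\Lcal^\times_{\overline\Q}$ at $\widetilde\alpha(b)$.

The fundamental group of the $\C^\times$-bundle $\Lcal^\times(\C)$ is a central extension of $H_1(A(\C),\Z)$ by $\pi_1(\C^\times)$, with commutator pairing $\pm c_1(\Lcal)$. Thus $U$ is an extension of the form \eqref{eqext}. Since $c_1(\Lcal)\neq0$, its abelianisation is $V_pA$. The Galois-equivariant homomorphism $U_2\to U$ induced by $\widetilde\alpha$ is surjective on abelianisations, and therefore surjective.

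Define $\Sel(U)$ by the same conditions as $\Sel(U_2)$, with $A$ in place of $J$. Then $\Sel(U_2)$ maps to $\Sel(U)$. By (K3), it suffices to show that $\Sel(U)$ has smaller dimension than $H^1_f(G_p,U)$. By (K1) and local Kummer theory,
\[
\dim H^1_f(G_p,U)=\dim H^1_f(G_p,V_pA)+\dim H^1_f(G_p,\Q_p(1))=\dim A+1.
\]

Suppose that two classes in $\Sel(U)$ have the same image in $A(\Q)\otimes\Q_p$ and the same localisation at each $v\in S\setminus\{p\}$. By (K1) they differ by an element
\[
z\in H^1(G_S,\Q_p(1))=\Z[1/S]^\times\otimes\Q_p
\]
which is trivial at each such $v$ and crystalline at $p$. All the valuations of $z$ are then zero, so $z=0$. The same argument applies with coefficients in any finite extension of $\Q_p$. By (K2), the morphism $\Sel(U)\to A(\Q)\otimes\Q_p$ therefore has finite fibres, and
\[
\dim\Sel(U)\leq\rk A(\Q)\leq\dim A.\qedhere
\]
\end{proof}

\section{Proof of (L) for the modular curves}\label{secbundle}

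\subsection{Reminders on Hecke correspondences and CM points}\label{subsechecke}

A noncuspidal point of $X_0^+(N)$ is an $N$-isogeny of elliptic curves, taken up to duality. A noncuspidal point of $X_{\ns}^+(N)$ is a pair $(E,R)$, where $R\subset\End(E[N])$ is a subfield with $N^2$ elements.

For a prime $\ell\neq N$, the correspondence $T_\ell$ sends a point to the sum of its $\ell+1$ quotients by subgroups of order $\ell$, with the level structure carried along. These correspondences are defined over $\Q$, commute with each other, and preserve special divisors. They are symmetric, as one sees by taking dual isogenies. At a noncuspidal fixed point of $T_\ell$, the elliptic curve has an endomorphism of degree $\ell$ or $\ell N$. This degree is not a square, so the curve has CM. Hence, if $\Delta:X\to X\times X$ is the diagonal, $\Delta^*T_\ell$ is a special divisor.

By Eichler--Shimura theory, together with Chen's theorem \cite{Chen,dSE} in the nonsplit case, there is an isogeny over $\Q$
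\begin{equation}\label{eqisog}
J\sim\prod_{f\in\Bcal/\Gal(\overline\Q/\Q)}A_f
\end{equation}
under which $T_\ell$ acts on $A_f$ as $a_\ell(f)\in K_f$. The $T_\ell$ span $\prod K_f$ over $\Q$. Indeed, a relation $\sum_{f\in\Bcal}\lambda_fa_\ell(f)=0$ for all $\ell\neq N$ gives, by Chebotarev's theorem, a relation between the characters of pairwise nonisomorphic irreducible Galois representations, so all $\lambda_f$ vanish.

\begin{Theorem}[Gross--Zagier, Kolyvagin--Logachev, Yuan--Zhang--Zhang]\label{thmgz}
\hspace*{\fill}
\begin{enumerate}
\item The set $\Bcal_1$ is stable under $\Gal(\overline\Q/\Q)$.
\item If $f\in\Bcal_1$, then $\rk A_f(\Q)=\dim A_f$ and the Tate--Shafarevich group of $A_f$ is finite.
\item Let $f\in\Bcal$, and let $\psi:X\to A_f$ be a morphism over $\Q$ sending the cusps to torsion points. Let $K$ be an imaginary quadratic field with character $\chi_K$, and let $\Omega\subset X(\overline\Q)$ be a $\Gal(\overline\Q/K)$-orbit of points with CM by an order of $K$. If $L(f^\sigma,s)L(f^\sigma\otimes\chi_K,s)$ vanishes to order at least 2 at $s=1$ for every conjugate $f^\sigma$ of $f$, then $\sum_{P\in\Omega}\psi(P)$ is torsion.
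\end{enumerate}
\end{Theorem}

Part 1 is \cite[Corollary V.1.3]{GZ}, and part 2 is contained in \cite[Theorem A]{Zhang}. Part 3 is the case of the trivial character in \cite[Theorem 1.2]{YZZ}, applied to $Y\to X\to A_f$. That formula expresses each component of the height of the sum as a multiple of the corresponding central derivative, for any $K$ and any modular parametrisation of any level. It covers all orders of $K$, since in the tower of modular curves every point with CM by $K$ is a $\GL_2(\mathbb{A}_f)$-translate of a point fixed by $K^\times$.

Let $J_1\subset J$ be the abelian subvariety corresponding in \eqref{eqisog} to the factors with $f\in\Bcal_1$. It is isogenous to the Heegner quotient of \cite{DLF}, and
\begin{equation}\label{eqrank}
\rk J_1(\Q)=\dim J_1=\#\Bcal_1.
\end{equation}

\begin{Lemma}\label{lemspecial}
The class of a special divisor of degree zero has a positive multiple in $J_1(\Q)$.
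\end{Lemma}

\begin{proof}
Let $f\in\Bcal\setminus\Bcal_1$, and let $\pi:J\to A_f$ be the projection. We must show that $\pi$ sends the class to a torsion point. A positive multiple of $P\mapsto\pi([P-\xi])$ is a morphism $\psi:X\to A_f$ over $\Q$, and it sends the cusps to torsion points by the Manin--Drinfeld theorem. Every $L(f^\sigma,s)$ vanishes to order at least 3 at $s=1$, so part 3 of Theorem \ref{thmgz} applies to every $K$ and $\Omega$. A special divisor is an integral combination of cusps and of such orbits $\Omega$.
\end{proof}

\subsection{How to construct the line bundle}

\begin{proof}[Proof of Proposition \ref{propbundle}]
Identify the Albanese variety $J^\vee$ with $J$, so that the Albanese map is $x\mapsto[x-b]$. Let $i:J_1\to J$ be the inclusion, and put
\[
A=J_1^\vee,\qquad\alpha(x)=i^\vee([x-b]).
\]
The image of $\alpha$ generates $A$, and the pullback $\alpha^*:\Pic^0(A)=J_1\to J$ is $i$. By \eqref{eqrank}, $\rk A(\Q)=\dim A\geq2$.

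Consider the correspondences $T=\sum n_\ell T_\ell$, with $n_\ell\in\Z$, whose induced endomorphism $t$ of $J$ has image in $J_1$. As the $T_\ell$ span $\prod K_f$, these $t$ form a group of rank $\dim A$. Each $t$ is symmetric, so it also factors through $i^\vee$. Thus $t=i\circ u\circ i^\vee$ for a unique homomorphism $u:A\to A^\vee$, and $u$ is symmetric. With $\Pcal$ the Poincar\'e bundle on $A\times A^\vee$, put
\[
\Lcal_t=(\mathrm{id},u)^*\Pcal.
\]
This depends additively on $t$. The homomorphism $A\to A^\vee$ attached to $\Lcal_t$ is $2u$, so $\Lcal_t$ is not algebraically equivalent to zero if $t\neq0$.

On $X\times X$, the line bundles
\[
(\alpha\times u\alpha)^*\Pcal\qquad\text{and}\qquad\Ocal\bigl(T-T(b)\times X-X\times T(b)\bigr)
\]
are both trivial on $\{b\}\times X$, and both have class $t([y-b])$ on $X\times\{y\}$ for every $y$. By the seesaw principle they are isomorphic. Restricting to the diagonal gives, in $\Pic(X)\otimes\Q$,
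\begin{equation}\label{eqpullback}
\alpha^*\Lcal_t=[\Delta^*T-2T(b)]=[\Delta^*T-2T(\xi)]-2t([b-\xi]).
\end{equation}

Since $\dim A\geq2$, we can choose $t\neq0$ with $\deg\alpha^*\Lcal_t=0$. A multiple of $\Delta^*T-2T(\xi)$ is then a special divisor of degree zero. By Lemma \ref{lemspecial} and the inclusion $t(J)\subset J_1$, both terms on the right of \eqref{eqpullback} lie in $J_1(\Q)\otimes\Q$. Hence $\alpha^*\Lcal_t^{\otimes n}\simeq\alpha^*\Lcal_0$ for some $n\geq1$ and some $\Lcal_0\in\Pic^0(A)(\Q)$. The bundle $\Lcal=\Lcal_t^{\otimes n}\otimes\Lcal_0^{-1}$ has the properties required in (L).
\end{proof}

\begin{Remark}\label{remsha}
Suppose that the condition involving $J(\Q)\otimes\Q_p$ is omitted from the definition of $\Sel(U_2)$. Then $A(\Q)\otimes\Q_p$ must be replaced in section \ref{seckim} by the Bloch--Kato Selmer group of $V_pA$. For our $A$ the two coincide, by part 2 of Theorem \ref{thmgz}. So Theorem \ref{thmfinite} holds with this definition as well.
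\end{Remark}

\section{Proof of nonvanishing in large level}\label{seclarge}

In this section we show that $\#\Bcal_1\geq2$ whenever $M>1000$. We do not assume that $X$ has a rational point.

\subsection{Functions of small degree from CM divisors}

We begin with Ogg's bound for the gonality \cite{Ogg}.

\begin{Lemma}\label{lemogg}
If $X$ has a nonconstant function over $\Q$ of degree at most $d$, then $\mu\leq120d$.
\end{Lemma}

\begin{proof}
The pullback of the function to $Y$ has degree at most $2d$. The curve $Y$ has good reduction at 2, and by semicontinuity of $h^0$ the reduction of the polar divisor still moves. So there is a nonconstant map $Y_{\F_2}\to\mathbb{P}^1_{\F_2}$ of degree at most $2d$, and $\#Y(\F_4)\leq10d$.

The elliptic curve $y^2+y=x^3$ has 24 automorphisms over $\overline\F_2$, and $-1$ acts trivially on its $\mu$ level structures. It therefore gives at least $\mu/12$ points of $Y(\overline\F_2)$. Its Frobenius over $\F_4$ is the scalar $-2$, which fixes every level structure. These points thus lie in $Y(\F_4)$, and $\mu/12\leq10d$.
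\end{proof}

Two known results allow us to pass from torsion classes to principal divisors.
\begin{enumerate}
\item[(T1)] If $X=X_0^+(N)$, then $J(\Q)$ is torsion-free \cite[Theorem 3]{Mazur}. Mazur works with $(1+w_N)J_0(N)$, which is isomorphic to $J$ because the double cover $Y\to X$ is ramified.
\item[(T2)] The kernel of $J(\Q)\to J(\F_3)$ is torsion-free, since 3 is an odd prime of good reduction \cite[Appendix]{Katz}.
\end{enumerate}

The next proposition is the heart of the proof.

\begin{Proposition}\label{propkey}
Assume that $\#\Bcal_1\leq1$. Let $K$ be an imaginary quadratic field of class number $h$.
\begin{enumerate}
\item[\textup{(a)}] If $M=N$ and $N$ splits in $K$, then $N+1\leq600h$.
\item[\textup{(b)}] If $M=N^2$ and $N$ is inert in $K$, then $N(N-1)\leq2400h$. If moreover 3 splits in $K$, then $N(N-1)\leq1200h$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The set $\Bcal_1$ is Galois-stable, so it is either empty or consists of one form $f$ with integer coefficients. Put $a=0$ in the first case and $a=a_2(f)$ in the second. Then $T_2-a$ kills $J_1$, and $|a|\leq2$ by Hasse's bound.

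Let $x$ be the difference of two effective special divisors, each of degree $e$, and put
\[
D=(T_2-a)x.
\]
By Lemma \ref{lemspecial}, $[D]$ is a torsion point of $J(\Q)$. Also, $D$ is a difference of two effective divisors of degree $(3+|a|)e\leq5e$. Lemma \ref{lemogg} therefore shows that
\begin{equation}\label{eqkey}
\text{if }D\neq0\text{ and }[D]=0,\text{ then }\mu\leq600e.
\end{equation}
It remains to choose $x$. In the sums below, $E$ runs through the $h$ isomorphism classes of elliptic curves with CM by $\Ocal_K$.

(a) Write $N\Ocal_K=\mathfrak{n}\overline{\mathfrak{n}}$, and let $Z=\sum_E(E\to E/E[\mathfrak{n}])$. Duality of isogenies exchanges $\mathfrak{n}$ and $\overline{\mathfrak{n}}$, so $Z$ is defined over $\Q$ as a divisor on $X$. Take $x=Z-h\infty$, where $\infty$ is the cusp, and $e=h$. The coefficient of $\infty$ in $D$ is $(a-3)h$, so $D\neq0$. By (T1), $[D]=0$. Now apply \eqref{eqkey}.

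(b) The field $\Ocal_K/N$ acts on $E[N]$, and $Z=\sum_E(E,\Ocal_K/N)$ is a divisor on $X$ defined over $\Q$. Take $x=T_3Z-4Z$ and $e=4h$. If 3 splits in $K$, then dividing by the kernel of either prime above 3 permutes the points of $Z$. In that case $T_3Z-2Z$ is effective, and we can take $e=2h$. We have
\[
D=(T_3-4)(T_2-a)Z=T_2T_3Z-aT_3Z-4T_2Z+4aZ.
\]
The effective divisor $T_2T_3Z$ contains a point with underlying curve $\C/(\Z+6\Ocal_K)$, whose endomorphism ring has conductor 6. The points in the other three terms have conductor at most 3. Hence $D\neq0$.

The Cartan subgroup contains the scalars, so the Eichler--Shimura relation on $X_{\F_3}$ reads $T_3=\Fr_*+\Fr^*$, with $\Fr$ the Frobenius morphism. On divisors defined over $\F_3$, this operator is multiplication by $1+3$. As $(T_2-a)Z$ is defined over $\Q$, the divisor $D$ reduces to zero modulo 3. By (T2), $[D]=0$, and \eqref{eqkey} gives both inequalities.
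\end{proof}

We will contradict these inequalities by choosing $K$ suitably. The only bound on class numbers that we need is
\begin{equation}\label{eqclass}
h(\Q(\sqrt{-n}))\leq\frac{n-1}2\qquad\text{for every prime }n\geq5.
\end{equation}
It follows from Dirichlet's formula $(2-\chi_K(2))h=\sum_{0<k<|\delta|/2}\chi_K(k)$, where $\delta$ is the discriminant. If $\delta=-n$, the sum has $(n-1)/2$ terms. If $\delta=-4n$, it has $n-1$ nonzero terms and $\chi_K(2)=0$.

In the next two subsections, quadratic residues are taken modulo $N$.

\subsection{How to choose the field: \texorpdfstring{$X=X_0^+(N)$}{X=X0+(N)}}

Suppose that $M=N>1000$ and $\#\Bcal_1\leq1$. By Proposition \ref{propkey}(a), $N$ is inert in the fields of discriminant
\[
-3,\ -4,\ -7,\ -8,\ -11,\ -19,
\]
which have class number one. So $-1$ is a nonresidue, the primes $2,3,7,11,19$ are residues, and $N\equiv23\bmod24$. The primes in this class between 1000 and 1200 are 1031, 1103 and 1151. The first two split in $\Q(\sqrt{-7})$ and the third splits in $\Q(\sqrt{-19})$. Thus $N>1200$, and so $N$ is also inert in the fields of discriminant
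\[
-15,\ -51,\ -52,\ -115,\ -123,
\]
which have class number two. Therefore $5,13,17,23,41$ are residues too.

By quadratic reciprocity $N$ is a square modulo 13. This leaves six classes for $N$ modulo $312=24\cdot13$, represented by
\[
23,\quad95=5\cdot19,\quad287=7\cdot41,\quad575=5^2\cdot23,\quad935=5\cdot11\cdot17,\quad1127=7^2\cdot23.
\]
(These numbers are congruent to 23 modulo 24, and to $10,4,1,3,12,9$ modulo 13.) Write $N=312m+r$ with $r$ in this list, so that $m\geq1$. Both $r$ and 312 are residues and $-1$ is not, so $m$ is a nonresidue. Some prime factor $n$ of $m$ is then a nonresidue, and $n\geq5$. Now $N$ splits in $\Q(\sqrt{-n})$, and Proposition \ref{propkey}(a) and \eqref{eqclass} give
\[
N+1\leq300(n-1)<312m<N,
\]
a contradiction.

\subsection{How to choose the field: \texorpdfstring{$X=X_{\ns}^+(N)$}{X=Xns+(N)}}

Suppose that $M=N^2>1000$, that is $N\geq37$, and that $\#\Bcal_1\leq1$. In each of the following cases we contradict Proposition \ref{propkey}(b).

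\begin{itemize}
\item \emph{$N<53$.} The primes 37 and 47 are inert in $\Q(\sqrt{-2})$, and 41 and 43 are inert in $\Q(\sqrt{-11})$. Both fields have class number one and 3 splits in them, whereas $N(N-1)\geq1332>1200$.
\item \emph{$N\geq53$ and $N\not\equiv1\bmod24$.} Then $N$ is inert in one of $\Q(\sqrt{-1})$, $\Q(\sqrt{-2})$, $\Q(\sqrt{-3})$, whereas $N(N-1)\geq2756>2400$.
\item \emph{$N\equiv1\bmod24$.} The least positive nonresidue $n$ is a prime with $5\leq n<\sqrt N+1$, and $N$ is inert in $\Q(\sqrt{-n})$. By \eqref{eqclass}, we would have
\[
N(N-1)\leq1200(n-1)<1200\sqrt N.
\]
This is false for $N\geq193$. For the remaining primes 73 and 97 we have $n=5$, and $N(N-1)\geq5256>4800$.
\end{itemize}

This proves Theorem \ref{thmtwo} for $M>1000$.

\section{Proof of nonvanishing in small level}\label{secsmall}

The forms in $\Bcal$ have odd analytic rank. The next proposition therefore gives $\Bcal_1=\Bcal$ for $M\leq1000$, which is the remaining case of Theorem \ref{thmtwo}.

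\begin{Proposition}\label{propsmall}
Let $f\in S_2(\Gamma_0(M))$ be a newform of level $M$ prime to 6. If $L(f,s)$ vanishes to order at least 3 at $s=1$, then $M>1000$.
\end{Proposition}

\subsection{The explicit formula}

In what follows, $q=\ell^k$ runs through the prime powers. Write
\[
-\frac{L'(f,s)}{L(f,s)}=\sum_q2\sqrt q\,\beta_q\,\frac{\log\ell}{q^s}.
\]
Then $\beta_q\in[-1,1]$, and $\beta_{\ell^2}=2\beta_\ell^2-1$ for $\ell\nmid M$. The zeros $\rho$ of the completed $L$-function lie in the strip $|\Re s-1|\leq1/2$.

Let $F$ be a real, even, compactly supported $C^2$ function with $F(0)=1$, and put $\Phi(s)=\int_\R F(x)e^{(s-1)x}\,dx$. The explicit formula \cite[\S I]{Mestre} states that
\begin{equation}\label{eqexplicit}
\log M=2\log2\pi+2\gamma+\sum_\rho\Phi(\rho)-2\int_0^\infty\frac{1-F(x)}{e^x-1}\,dx+\sum_qc_q\beta_q,
\end{equation}
where $\gamma$ is Euler's constant, the zeros are counted with multiplicity, and
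\[
c_q=\frac{4\log\ell}{\sqrt q}\,F(\log q).
\]

Let $\varphi$ be the even function supported on $[-1,1]$ with
\[
\varphi(u)=(1-u)^3(1+3u+u^2)=1-5u^2+5u^3-u^5\qquad(0\leq u\leq1).
\]
It is $15/8$ times the convolution square of $\max(1-4u^2,0)$, so both $\varphi$ and its Fourier transform are nonnegative. We choose
\[
F(x)=\frac{\varphi(x/3)}{\cosh(x/2)}.
\]
On the two edges of the strip,
\[
\Re\Phi(1\pm\tfrac12+it)=\int_\R\varphi(x/3)\cos(tx)\,dx\geq0.
\]
The function $\Re\Phi$ is harmonic and tends to zero at infinity in the strip, so it is nonnegative on the whole strip. Under the hypothesis of Proposition \ref{propsmall}, we may thus discard all zeros except three at $s=1$, and \eqref{eqexplicit} gives
\begin{equation}\label{eqlower}
\log M\geq2\log2\pi+2\gamma+6\int_0^3F(x)\,dx-2\int_0^\infty\frac{1-F(x)}{e^x-1}\,dx+\sum_qc_q\beta_q.
\end{equation}

\subsection{Estimates of the terms}

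\begin{proof}[Proof of Proposition \ref{propsmall}]
We have $2\log2\pi+2\gamma>4.83$. The inequality $1/\cosh y\geq1-y^2/2$ gives $F(3u)\geq\varphi(u)(1-\frac98u^2)$, so
\[
6\int_0^3F(x)\,dx\geq18\int_0^1\varphi(u)\Bigl(1-\frac98u^2\Bigr)du=\frac{213}{32}>6.65.
\]
Using also $x/(e^x-1)\leq1-x/2+x^2/12$, we get
\[
\int_0^3\frac{1-F(x)}{e^x-1}\,dx\leq\int_0^1\Bigl(5u-5u^2+u^4+\frac98u\varphi(u)\Bigr)\Bigl(1-\frac32u+\frac34u^2\Bigr)du=\frac{1747}{3360}.
\]
This is less than $0.52$, and the integral over $[3,\infty)$ equals $-\log(1-e^{-3})<0.06$. The second integral in \eqref{eqlower} is therefore less than $0.58$.

Finally,
\[
c_q=\frac{8\log\ell}{q+1}\,\varphi\Bigl(\frac{\log q}3\Bigr)
\]
vanishes for $q>20$. Its other values, rounded to three decimals, are
\[
\begin{array}{c|cccccc}
q&2&3&4&5&7&8\\
c_q&1.468&1.249&0.449&0.619&0.284&0.063\\ \hline
q&9&11&13&16&17&19\\
c_q&0.063&0.052&0.019&0.001&0.001&0.000.
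\end{array}
\]
Since $\beta_4=2\beta_2^2-1$, completing the square gives
\[
c_2\beta_2+c_4\beta_4\geq-c_4-\frac{c_2^2}{8c_4}>-1.06.
\]
Since $\beta_9=2\beta_3^2-1$ and $c_3>4c_9$, the sum $c_3\beta_3+c_9\beta_9$ is smallest at $\beta_3=-1$, so
\[
c_3\beta_3+c_9\beta_9\geq c_9-c_3>-1.19.
\]
The other eight $c_q$ add up to less than $1.05$. Hence $\sum_qc_q\beta_q>-3.30$, and \eqref{eqlower} yields
\[
\log M>4.83+6.65-1.16-3.30=7.02>\log1000.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thmtwo}, and with it the proof of Theorem \ref{thmfinite}.

\end{document}
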